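\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\FZ}{\mathfrak{Z}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MFus}{\mathcal{MF}us^{\mathrm{ind}}}
\newcommand{\BFus}{\mathcal{BF}us^{\mathrm{cl}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
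\DeclareMathOperator{\Id}{Id}

\newtheorem{thm}{Theorem$^*$}[section]
\newtheorem{lem}[thm]{Lemma$^*$}
\newtheorem{prop}[thm]{Proposition$^*$}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Center functors and modular extensions: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kong and Zheng proved that the $E_1$-center of indecomposable multi-fusion $n$-categories is a symmetric monoidal functor, and that modular extensions of braided fusion $n$-categories are classified by equivalences of centers. We give shorter proofs of both theorems, for all $n$ and in the same framework. A single adjunction reduces the composition law in the first theorem to the identity $\CH\boxtimes_\FZ\FZ\simeq\CH$. The second theorem follows from a Skolem--Noether argument and the restriction of one free bimodule, and no longer depends on the first.
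\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kong and Zheng \cite{KZ24} carried a large part of the theory of fusion 1-categories over to fusion $n$-categories. Their work rests on condensation completion \cite{GJF19} and on the structure theory of separable $n$-categories \cite{JF22,KZ22}. Its two leading theorems are the functoriality of the $E_1$-center and the classification of modular extensions.

In this note we prove both theorems, under the original hypotheses, directly from the structure theory listed in Section \ref{sec:elements}. No result of \cite{KZ24} is assumed.

\smallskip
\textbf{Center functors.} The boundary-bulk relation \cite{KWZ15} predicts that the center is compatible with the fusion of domain walls. For $n=1$ this was proved in \cite{KZ18} by working with algebras and internal homs. The proof for general $n$ \cite[Theorem 3.26]{KZ24} constructs an $E_0$-center functor one categorical level higher, with values in an auxiliary category. It then shows that this category is equivalent to the desired target and transports the functor. A fusion formula for bimodule functors is deduced afterwards.

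In Section \ref{sec:center} we prove the fusion formula first (Proposition \ref{prop:fusion}). An adjunction replaces the two bimodules on one side by a single $\CB$-$\CB$-bimodule. This bimodule is generated by the regular one, for which the formula is trivial. Functoriality (Theorem \ref{thm:center}) follows, with no need for the $E_0$-center functor, its target, or the equivalence of targets.

\smallskip
\textbf{Modular extensions.} Minimal modular extensions go back to M\"uger \cite{Mu03}. Their classification by equivalences of centers was conjectured in \cite{KLWZZ20}, treated for $n=1$ in \cite{JFR24}, and proved for all $n$ in \cite[Theorem 4.30, Corollaries 4.35 and 4.39]{KZ24}. The hard step is that two braided fusion $n$-categories which are each other's centralizers in a nondegenerate one remain so after delooping. In \cite[Proposition 4.26]{KZ24} this takes two applications of the $E_1$-center functor.

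In Section \ref{sec:mext} we replace that argument by the following observation (Proposition \ref{prop:pairing}). One and the same functor can be read as induction from a unit component and as restriction to a unit component. The first reading shows that it preserves simple objects. The second shows that it splits a free bimodule unless the centralizer in question is connected. The classification (Theorem \ref{thm:mext}) then reduces to a form of the Skolem--Noether theorem.

\medskip
We follow the terminology of \cite{KZ22,KZ24}. Higher categories are additive, $\C$-linear and condensation-complete, and functors between them are $\C$-linear.

\medskip
\noindent\textbf{Disclaimer}: As in \cite{GJF19,JF22,KZ22,KZ24}, no model of weak $n$-categories is fixed, and the expected theory of their limits and colimits is assumed. We neither add to these assumptions nor remove them. Following \cite{KZ24}, a star marks the statements that depend on them.

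\section{Preliminaries on separable $n$-categories}\label{sec:elements}

We write $\Omega(\CC,X)=\Hom_\CC(X,X)$, omitting $X$ when it is the distinguished object. The distinguished object of a delooping is denoted by $\bullet$. The full subcategory \emph{generated} by $X$ consists of the condensates of finite direct sums of copies of $X$.

An $E_m$-monoidal $n$-category $\CA$ is \emph{$E_m$-multi-fusion} if $\Sigma^m\CA$ is separable. It is \emph{indecomposable} if $\Sigma^m\CA$ is, and \emph{$E_m$-fusion} if its unit is simple. The prefix $E_1$ is omitted, and ``braided'' means $E_2$. We write $\CA^\rev$ and $\bar\CA$ for the reversal of the tensor product and of the braiding.

We use the following facts from \cite{GJF19} and \cite[Sections 2 and 3]{KZ22}.

\begin{enumerate}
\item[(F1)] \emph{Condensation.} The looping $\Omega$, from $E_{m-1}$-monoidal $(n+1)$-categories to $E_m$-monoidal $n$-categories, has a left adjoint $\Sigma$, and $\Omega\Sigma\CA\simeq\CA$. The counit $\Sigma\Omega(\CC,X)\to\CC$ is an equivalence onto the subcategory generated by $X$. Direct sums and condensations are absolute limits and colimits. Hence a functor that kills a generator is zero, and a natural transformation that is invertible at a generator is invertible. This holds in either variance.

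\item[(F2)] \emph{Tensor products.} The $n$-categories form a cocomplete closed symmetric monoidal category under $\boxtimes$, with
$$\Hom_{\CC\boxtimes\CD}(X\boxtimes Y,X'\boxtimes Y')\simeq\Hom_\CC(X,X')\boxtimes\Hom_\CD(Y,Y').$$
Both $\Sigma$ and $\Omega$ preserve $\boxtimes$. The dualizable objects are the \emph{separable} $n$-categories. They form the separable $(n+1)$-category $(n+1)\Vect=\Sigma^{n+1}\C$, and the dual of $\CC$ is $\CC^\vee=\Fun(\CC,n\Vect)\simeq\CC^\op$. For $n\ge1$, separable $n$-categories have separable hom categories, and functors between them have right adjoints.

\item[(F3)] \emph{Simple objects.} Let $\CC$ be a separable $n$-category, $n\ge1$. Each object $X$ is a finite direct sum of simple (that is, indecomposable) objects, and $X$ is simple if and only if $\Omega^n(\CC,X)\simeq\C$. If $\CC$ is indecomposable, then every nonzero object generates $\CC$.

\item[(F4)] \emph{Modules and centers.} For multi-fusion $n$-categories $\CA$ and $\CB$, the delooping $\Sigma\CA$ is the category of separable right $\CA$-modules. The assignment $\CM\mapsto-\boxtimes_\CA\CM$ identifies separable $\CA$-$\CB$-bimodules with $\Fun(\Sigma\CA,\Sigma\CB)$. It respects $\boxtimes$ and turns relative tensor products into composites. The centers are $\FZ_0(\CC)=\Fun(\CC,\CC)$ and $\FZ_m(\CA)=\Omega^m\FZ_0(\Sigma^m\CA)$.
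\end{enumerate}

For separable $n$-categories, dualizability gives
\begin{equation}\label{eq:kunneth}
\Fun(\CC,\CD)\simeq\CD\boxtimes\CC^\vee,\qquad
\Fun(\CC,\CD)\boxtimes\Fun(\CC',\CD')\simeq\Fun(\CC\boxtimes\CC',\CD\boxtimes\CD').
\end{equation}
By (F2) and (F3), $X\boxtimes Y$ is simple whenever $X$ and $Y$ are. A category generated by a simple object is indecomposable, since that object lies in a single summand.

\begin{lem}\label{lem:indec}
Let $n\ge1$. If $\CC$ and $\CD$ are indecomposable separable $n$-categories, then so are $\CC\boxtimes\CD$ and $\Fun(\CC,\CD)$. Every invertible separable $n$-category, in particular $n\Vect$, is indecomposable.
\end{lem}
\begin{proof}
By (F3) applied to $(n+1)\Vect$, $\CC$ is indecomposable if and only if $\Omega^n\FZ_0(\CC)\simeq\C$. This holds for $n\Vect$, and it is stable under $\boxtimes$ by \eqref{eq:kunneth} and (F2). Duality and tensoring with an invertible object are additive equivalences, so they preserve indecomposability.
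\end{proof}

Let $\CC$ be a nonzero separable $n$-category and $\CA$ an indecomposable multi-fusion $n$-category. By the lemma and (F3), $\CC$ generates $(n+1)\Vect$ and $\Id_{\Sigma\CA}$ generates $\FZ_0(\Sigma\CA)$. So (F1) gives
\begin{equation}\label{eq:deloop}
\Sigma\FZ_0(\CC)\simeq((n+1)\Vect,\CC),\qquad \Sigma\FZ_1(\CA)\simeq\FZ_0(\Sigma\CA).
\end{equation}

\begin{defn}
An $E_0$-multi-fusion $n$-category is \emph{nondegenerate} if it is invertible under $\boxtimes$. An indecomposable multi-fusion $n$-category $\CA$ is \emph{nondegenerate} if $\CA\boxtimes\CA^\rev\to\FZ_0(\CA)$ is invertible. A braided fusion $n$-category $\CA$ is \emph{nondegenerate} if $\CA\boxtimes\bar\CA\to\FZ_1(\CA)$ is invertible.
\end{defn}

\begin{lem}\label{lem:nondeg}
In each of the last two cases, $\CA$ is nondegenerate if and only if $\Sigma\CA$ is.
\end{lem}
\begin{proof}
The functor $\Sigma$ detects equivalences, because $\Omega\Sigma\simeq\Id$. By \eqref{eq:deloop}, it takes $\CA\boxtimes\bar\CA\to\FZ_1(\CA)$ to $\Sigma\CA\boxtimes(\Sigma\CA)^\rev\to\FZ_0(\Sigma\CA)$. It takes $\CA\boxtimes\CA^\rev\to\FZ_0(\CA)$ to the evaluation $\Sigma\CA\boxtimes(\Sigma\CA)^\op\to(n+1)\Vect$. A dualizable object is invertible exactly when its evaluation is.
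\end{proof}

\begin{rem}
Nothing in this section is new. For Lemma \ref{lem:indec} and \eqref{eq:deloop} see \cite[Lemmas 3.49 and 3.50]{KZ22}. For Lemma \ref{lem:nondeg} see \cite[Theorem 2]{JF22} and \cite[Propositions 3.4 and 3.18]{KZ24}.
\end{rem}

\section{The center functor}\label{sec:center}

By (F4), we regard bimodules as 1-morphisms of $(n+2)\Vect$ and bimodule functors as 2-morphisms. We write $\circ$ for the vertical and $*$ for the horizontal composition of 2-morphisms. A 1-morphism next to $*$ stands for its identity.

\subsection{The fusion formula}

The center $\FZ_1(\CB)=\Hom(\Id_{\Sigma\CB},\Id_{\Sigma\CB})$ acts on bimodule functors by horizontal composition. Since $*$ is associative, it descends to the relative tensor product over $\FZ_1(\CB)$.

\begin{prop}\label{prop:fusion}
Let $\CA,\CB,\CC$ be multi-fusion $n$-categories with $\CB$ indecomposable. Let $\CP,\CP'$ be separable $\CA$-$\CB$-bimodules and $\CQ,\CQ'$ separable $\CB$-$\CC$-bimodules. Then horizontal composition is an equivalence
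$$\Fun_{\CB|\CC}(\CQ,\CQ')\boxtimes_{\FZ_1(\CB)}\Fun_{\CA|\CB}(\CP,\CP')\xrightarrow{\ \sim\ }\Fun_{\CA|\CC}(\CP\boxtimes_\CB\CQ,\CP'\boxtimes_\CB\CQ').$$
\end{prop}
\begin{proof}
Let $p,p':\Sigma\CA\to\Sigma\CB$ and $q,q':\Sigma\CB\to\Sigma\CC$ be the corresponding functors, and put $\FZ=\FZ_1(\CB)$. We keep $q,q'$ fixed and denote the functor in question by
$$\theta(p,p'):\Hom(q,q')\boxtimes_\FZ\Hom(p,p')\to\Hom(qp,q'p').$$

Let $r$ be right adjoint to $p'$, with counit $\epsilon:p'r\to\Id$. For parallel functors $s$ and $tp'$, taking mates is an equivalence
$$\mu:\Hom(s,tp')\to\Hom(sr,t),\qquad h\mapsto(t*\epsilon)\circ(h*r).$$
It only involves composing with $r$ and $\epsilon$ on the right. So by the interchange law it commutes with horizontal composition on the left: $\mu(g*f)\simeq g*\mu(f)$. In particular $\mu:\Hom(p,p')\to\Hom(pr,\Id)$ is an equivalence of left $\FZ$-modules, and $\mu$ identifies $\theta(p,p')$ with $\theta(pr,\Id)$.

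It remains to show that
$$\theta(x,\Id):\Hom(q,q')\boxtimes_\FZ\Hom(x,\Id)\to\Hom(qx,q')$$
is invertible for every $x\in\FZ_0(\Sigma\CB)$. This functor is natural in $x$. For $x=\Id$ it is the canonical equivalence $\Hom(q,q')\boxtimes_\FZ\FZ\simeq\Hom(q,q')$. Since $\Id$ generates $\FZ_0(\Sigma\CB)$ by \eqref{eq:deloop}, the claim follows from (F1).
\end{proof}

\subsection{Functoriality}

\begin{defn}
For braided fusion $n$-categories $\CA$ and $\CB$, a \emph{multi-fusion $\CB$-$\CA$-bimodule} is a multi-fusion $n$-category $\CX$ with a braided monoidal functor $\psi_\CX:\CB\boxtimes\bar\CA\to\FZ_1(\CX)$. It is \emph{closed} if $\psi_\CX$ is invertible.

The 1-category $\MFus_n$ has indecomposable multi-fusion $n$-categories as objects. Its morphisms $\CA\to\CB$ are the equivalence classes of nonzero separable $\CA$-$\CB$-bimodules. The 1-category $\BFus_n$ has nondegenerate braided fusion $n$-categories as objects. Its morphisms $\CA\to\CB$ are the equivalence classes of closed multi-fusion $\CB$-$\CA$-bimodules. In both, composition is the relative tensor product and the symmetric monoidal structure is $\boxtimes$.
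\end{defn}

\begin{rem}\label{rem:well-defined}
For completeness we check that the two composition laws make sense. The second check is the argument of \cite[Proposition 3.23]{KZ24}.

In $\MFus_n$, the image of a nonzero functor $\Sigma\CA\to\Sigma\CB$ contains a generator by (F3). So its composite with a nonzero functor is nonzero.

For $\BFus_n$, a multi-fusion $\CB$-$\CA$-bimodule $\CX$ gives a $\Sigma\CB$-$\Sigma\CA$-bimodule $\Sigma\CX$, hence a functor $F_\CX:\Sigma^2\CB\to\Sigma^2\CA$. By Lemma \ref{lem:nondeg}, $\Sigma^2\CA$ is invertible. So $F_\CX$ is invertible if and only if its transpose $\Sigma^2\CB\boxtimes(\Sigma^2\CA)^\op\to(n+2)\Vect$ is. The double looping of the transpose is $\psi_\CX$. Conversely, if $\CX$ is closed, then $\FZ_1(\CX)$ has a simple unit, so $\CX$ is indecomposable and the transpose is $\Sigma^2\psi_\CX$ by \eqref{eq:deloop}. Thus $\CX$ is closed if and only if $F_\CX$ is invertible. Finally, $\Sigma(\CY\boxtimes_\CB\CX)\simeq\Sigma\CY\boxtimes_{\Sigma\CB}\Sigma\CX$, because $\Sigma$ is a left adjoint that preserves $\boxtimes$. Hence $\CY\boxtimes_\CB\CX$ is multi-fusion and corresponds to $F_\CX F_\CY$, so it is closed when $\CX$ and $\CY$ are.
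\end{rem}

\begin{thm}\label{thm:center}
There is a symmetric monoidal functor $\FZ_1:\MFus_n\to\BFus_n$ that takes $\CA$ to $\FZ_1(\CA)$ and takes an $\CA$-$\CB$-bimodule $\CM$ to $\Fun_{\CA|\CB}(\CM,\CM)$.
\end{thm}
\begin{proof}
By \eqref{eq:deloop}, $\Sigma^2\FZ_1(\CA)\simeq(n+2)\Vect$, and the unit of $\FZ_1(\CA)$ is simple because $\Sigma\CA$ is indecomposable. So $\FZ_1(\CA)$ is a braided fusion $n$-category, and it is nondegenerate by Lemma \ref{lem:nondeg}.

Let $\CX=\Fun_{\CA|\CB}(\CM,\CM)$ and $\CK=\Fun(\Sigma\CA,\Sigma\CB)$. By Lemma \ref{lem:indec}, the nonzero object $\CM$ generates $\CK$. Hence $\Sigma\CX\simeq\CK$, and $\CX$ is multi-fusion. By \eqref{eq:kunneth}, post- and precomposition give a monoidal equivalence
$$\FZ_0(\Sigma\CB)\boxtimes\FZ_0(\Sigma\CA)^\rev\simeq\FZ_0(\CK).$$
Its looping is $\psi_\CX:\FZ_1(\CB)\boxtimes\overline{\FZ_1(\CA)}\to\FZ_1(\CX)$, so $\CX$ is closed.

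The regular bimodule $\CA$ goes to the regular bimodule $\FZ_1(\CA)$. For composable morphisms ${}_\CA\CM_\CB$ and ${}_\CB\CN_\CC$, apply Proposition \ref{prop:fusion} with $\CP=\CP'=\CM$ and $\CQ=\CQ'=\CN$. The resulting equivalence is monoidal by the interchange law. It respects the actions of $\FZ_1(\CA)$ and $\FZ_1(\CC)$ by the associativity of $*$. Thus $\FZ_1$ preserves composition.

Finally, \eqref{eq:kunneth} and (F2) show that the tensor product of $(n+2)\Vect$ induces equivalences on the categories of 2-morphisms. They are compatible with $\circ$, with $*$, and with the associativity, unit and symmetry constraints. They therefore make $\FZ_1$ symmetric monoidal.
\end{proof}

\begin{rem}
Theorem \ref{thm:center} and Proposition \ref{prop:fusion} are \cite[Theorem 3.26 and Corollary 3.28]{KZ24}. For $n=1$ the fusion formula is \cite[Theorem 3.1.7]{KZ18}. Both devices in our proof are standard: mates \cite{KS74}, and checking an equivalence on a generator, as in \cite[Proposition 2.3]{KZ24}.
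\end{rem}

\section{Perfect pairings and modular extensions}\label{sec:mext}

\subsection{Centralizers and pairings}

The \emph{centralizer} $\FZ_m(\CA,\CB)$ of an $E_m$-monoidal functor $F:\CA\to\CB$ is the universal $E_m$-monoidal category $\CC$ with an $E_m$-monoidal functor $\CC\boxtimes\CA\to\CB$ extending $F$. Suppose that $\CB=\Omega^m\CD$, and let $\tilde F:\Sigma^m\CA\to\CD$ be adjoint to $F$. By (F1) and (F2), extensions of $F$ to $\CC\boxtimes\CA$ are the same as pointed functors $\Sigma^m\CC\to(\Fun(\Sigma^m\CA,\CD),\tilde F)$. Therefore
\begin{equation}\label{eq:centralizer}
\FZ_m(\CA,\Omega^m\CD)\simeq\Omega^m(\Fun(\Sigma^m\CA,\CD),\tilde F).
\end{equation}

\begin{defn}
An $E_m$-monoidal functor $\CA\boxtimes\CB\to\CM$ is a \emph{perfect pairing} if it induces equivalences $\CA\simeq\FZ_m(\CB,\CM)$ and $\CB\simeq\FZ_m(\CA,\CM)$.
\end{defn}

Consider a functor $\CC\boxtimes\CD\to\CW$ of separable categories with $\CW$ invertible. It has two transposes, $f:\CC\to\Fun(\CD,\CW)$ and $f':\CD\to\Fun(\CC,\CW)$. Since $\Fun(-,\CW)\simeq\CW\boxtimes(-)^\vee$, evaluation identifies $\CD$ with $\Fun(\Fun(\CD,\CW),\CW)$. Under this identification,
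\begin{equation}\label{eq:transpose}
f'\simeq\Fun(f,\CW).
\end{equation}
In particular, an $E_0$-pairing into $\CW$ is perfect as soon as $f$ is invertible.

\begin{lem}\label{lem:unit}
Let $\CK$ be a fusion $(n+1)$-category with $\Omega\CK=\CA$ a braided fusion $n$-category. Then $\CK=\Sigma\CA\oplus\CR$ for some $\Sigma\CA$-$\Sigma\CA$-bimodule $\CR$, and the induced functor $\Sigma^2\CA\to\Sigma\CK$ preserves simple objects.
\end{lem}
\begin{proof}
Decompose the separable category $\CK$ into indecomposable summands. The one containing $\one$ is generated by $\one$, so it is $\CK_0=\Sigma\CA$. Let $\CR$ be the sum of the others. Every summand is stable under multiplication by $\one$, hence under multiplication by $\CK_0$ on either side.

The induced functor takes a right $\CK_0$-module $\CP$ to $\CP\boxtimes_{\CK_0}\CK$. The adjunction between induction and restriction gives
$$\Fun_{\CK^\rev}(\CP\boxtimes_{\CK_0}\CK,\CP\boxtimes_{\CK_0}\CK)\simeq\Fun_{\CK_0^\rev}(\CP,\CP)\oplus\Fun_{\CK_0^\rev}(\CP,\CP\boxtimes_{\CK_0}\CR),$$
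and the identity corresponds to $(\Id_\CP,0)$. By (F3), an object is simple if and only if its identity is. So $\CP\boxtimes_{\CK_0}\CK$ is simple when $\CP$ is.
\end{proof}

\begin{prop}\label{prop:pairing}
Let $\CA,\CB,\CM$ be indecomposable multi-fusion $n$-categories $(m=1)$ or braided fusion $n$-categories $(m=2)$, with $\CM$ nondegenerate. An $E_m$-monoidal functor $\pi:\CA\boxtimes\CB\to\CM$ is a perfect pairing if and only if $\Sigma\pi$ is.
\end{prop}
\begin{proof}
The category $\CW=\Sigma^m\CM$ is invertible by Lemma \ref{lem:nondeg}. Let
$$f:\Sigma^m\CA\to\Fun(\Sigma^m\CB,\CW),\qquad f':\Sigma^m\CB\to\Fun(\Sigma^m\CA,\CW)$$
be the transposes of $\Sigma^m\pi$. By \eqref{eq:centralizer}, $\Sigma^j\pi$ is perfect if and only if $\Omega^{m-j}f$ and $\Omega^{m-j}f'$ are invertible. The targets of $f$ and $f'$ are indecomposable by Lemma \ref{lem:indec}, and their base points are nonzero. So $f\simeq\Sigma\Omega f$ and $f'\simeq\Sigma\Omega f'$, which settles the case $m=1$.

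For $m=2$ we assume that $\Omega^2f$ and $\Omega^2f'$ are invertible. By symmetry it suffices to show that $f$ is invertible. Put $\CK=\Omega\Fun(\Sigma^2\CB,\CW)$. Then $\Omega\CK\simeq\CA$, so $\CK=\Sigma\CA\oplus\CR$ is fusion and $f$ is the functor $\Sigma^2\CA\to\Sigma\CK$ of Lemma \ref{lem:unit}. We must show that $\CR=0$.

The same description applies to $f'$, so $f'$ preserves simple objects. On the other hand, put $\CN=\Sigma\CM$, so that $\CW=\Sigma\CN$. By \eqref{eq:transpose} and (F4), $f'$ is the restriction functor from separable $\CK$-$\CN$-bimodules to separable $\Sigma\CA$-$\CN$-bimodules. The free bimodule $\CK\boxtimes\CN$ is simple, because its endomorphism category $\CK^\rev\boxtimes\CN$ has a simple unit. Hence its restriction
$$(\Sigma\CA\boxtimes\CN)\oplus(\CR\boxtimes\CN)$$
is simple. Tensor products of nonzero separable categories are nonzero by Lemma \ref{lem:indec}, so $\CR=0$.
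\end{proof}

\begin{rem}
Formula \eqref{eq:centralizer} and Proposition \ref{prop:pairing} are \cite[Theorem 4.9, Propositions 4.21 and 4.26]{KZ24}, and our proofs of \eqref{eq:centralizer} and of the case $m=1$ are the ones given there. For $m=2$, the proof in \cite{KZ24} also ends by showing that $\CK$ is an indecomposable $\Sigma\CA$-module. What changes is the way to this statement: Lemma \ref{lem:unit} replaces both uses of the center functor.
\end{rem}

\subsection{The classification}

We treat three situations together.
\begin{itemize}
\item $m=0$: $\CE$ is a nonzero multi-fusion $n$-category and $\CA$ is a nonzero $E_0$-multi-fusion $n$-category.
\item $m=1$: $\CE$ is a braided fusion $n$-category and $\CA$ is an indecomposable multi-fusion $n$-category.
\item $m=2$: $\CE$ is an $E_3$-fusion $n$-category and $\CA$ is a braided fusion $n$-category.
\end{itemize}
In each we are given an $E_{m+1}$-monoidal functor $\psi_\CA:\CE^{\op(-m)}\to\FZ_m(\CA)$, that is, an $E_m$-monoidal right action $\CA\boxtimes\CE\to\CA$. Here $\CE^{\op(-m)}$ is defined by $\Sigma^m(\CE^{\op(-m)})=(\Sigma^m\CE)^\rev$. For $m\ge1$, the adjunction (F1) gives an action of $\Sigma\CE$ on $\Sigma\CA$, which we denote by $\Sigma\psi_\CA$.

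\begin{defn}
An \emph{$E_m$-modular extension} of $\CA$ is an $E_m$-monoidal functor $\lambda:\CA\to\CM$ such that the composite $\CA\boxtimes\CE\to\CA\to\CM$ is a perfect pairing. The target $\CM$ is required to be a nondegenerate $E_0$-multi-fusion, multi-fusion or braided fusion $n$-category for $m=0,1,2$ respectively. Two extensions are \emph{equivalent} if an $E_m$-monoidal equivalence of their targets intertwines the functors $\lambda$ up to equivalence. For $m=2$ one speaks simply of \emph{modular extensions}.
\end{defn}

\begin{thm}\label{thm:mext}
The equivalence classes of $E_m$-modular extensions of $\CA$ are in bijection with the equivalence classes of
\begin{enumerate}
\item[$(0)$] monoidal equivalences $\FZ_0(\CE)^\rev\simeq\FZ_0(\CA)$ whose restriction to $\CE^\rev$ is equivalent to $\psi_\CA$, if $m=0$;
\item[$(1)$] braided monoidal equivalences $\overline{\FZ_1(\CE)}\simeq\FZ_1(\CA)$ whose restriction to $\bar\CE$ is equivalent to $\psi_\CA$, if $m=1$;
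\item[$(2)$] braided monoidal equivalences $\overline{\FZ_1(\Sigma\CE)}\simeq\FZ_1(\Sigma\CA)$ whose restriction to $\overline{\Sigma\CE}$ is equivalent to $\Sigma\psi_\CA$, if $m=2$.
\end{enumerate}
\end{thm}

\begin{proof}
(0) Transposition identifies $\FZ_0(\CE)^\rev$ with $\FZ_0(\CE^\vee)$. By \eqref{eq:deloop}, a monoidal equivalence $\phi:\FZ_0(\CE)^\rev\to\FZ_0(\CA)$ is therefore the same as a pointed equivalence $((n+1)\Vect,\CE^\vee)\to((n+1)\Vect,\CA)$. The auto-equivalences of $(n+1)\Vect$ are the functors $\CM\boxtimes-$ with $\CM$ invertible. So the classes of $\phi$ correspond to the classes of pairs $(\CM,u)$, where $\CM$ is invertible and $u:\CA\to\CM\boxtimes\CE^\vee\simeq\Fun(\CE,\CM)$ is an equivalence. Explicitly,
$$\phi(F)=u^{-1}\circ\Fun(F,\CM)\circ u.$$

Let $\CE$ act on $\Fun(\CE,\CM)$ by $(h\cdot e)(x)=h(e\otimes x)$. By the displayed formula, the restriction of $\phi$ to $\CE^\rev$ is equivalent to $\psi_\CA$ if and only if $u$ admits the structure of a right $\CE$-module functor.

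Every functor $\lambda:\CA\to\CM$ gives a module functor $u_\lambda(a)=\lambda(a\otimes-)$, and $u_\lambda(a)(\one)\simeq\lambda(a)$. Conversely, if $u$ admits a module structure, then $u(a)(x)\simeq u(a\otimes x)(\one)$. So $u\simeq u_\lambda$ for $\lambda(a)=u(a)(\one)$, a formula that does not involve the choice of module structure.

Thus the classes in (0) correspond to the classes of pairs $(\CM,\lambda)$ with $\CM$ and $u_\lambda$ invertible. Now $u_\lambda$ is a transpose of the pairing $\CA\boxtimes\CE\to\CA\to\CM$. By \eqref{eq:transpose}, it is invertible exactly when this pairing is perfect. The distinguished object of $\CM$ is forced to be $\lambda(\one_\CA)$, so these pairs are the $E_0$-modular extensions.

\smallskip
(1) Let $\lambda:\Sigma\CA\to\CW$ be an $E_0$-modular extension. Then $\lambda\ne0$, so $\lambda(\bullet)\ne0$ by (F1). Since $\CW$ is indecomposable by Lemma \ref{lem:indec}, we get $\CW\simeq\Sigma\Omega\CW$. By Lemma \ref{lem:nondeg} and Proposition \ref{prop:pairing}, $\Sigma$ and $\Omega$ are therefore inverse bijections between the classes of $E_1$-modular extensions of $\CA$ and of $E_0$-modular extensions of $\Sigma\CA$. By \eqref{eq:deloop} and (F1), they are also inverse bijections between the classes in (1) for $(\CA,\CE)$ and those in (0) for $(\Sigma\CA,\Sigma\CE)$. So (1) follows from (0).

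\smallskip
(2) Let $\CN$ be an $E_1$-modular extension of $\Sigma\CA$. We claim that $\CN$ has a simple unit and that $\CN\simeq\Sigma\Omega\CN$.

Write $\bullet\in\Sigma\CN$ as a sum of simple objects $w_1,\dots,w_k$. Then $\Omega\CN$ is the product of the nonzero braided monoidal categories $\CM_i=\Omega^2(\Sigma\CN,w_i)$. Centralizers preserve products by their universal property. Together with \eqref{eq:centralizer}, this gives
$$\CA\simeq\Omega\FZ_1(\Sigma\CE,\CN)\simeq\FZ_2(\CE,\Omega\CN)\simeq\prod_{i=1}^k\FZ_2(\CE,\CM_i).$$
Each factor is nonzero, since it has a monoidal functor to $\CM_i$. As the unit of $\CA$ is simple, $k=1$, and the unit of $\CN$ is simple.

Hence the unit $\Id_\CN$ of $\FZ_0(\CN)\simeq\CN\boxtimes\CN^\rev$ is simple. So $\CN$ is indecomposable as a separable category, and its unit generates it. This proves the claim.

By Lemma \ref{lem:nondeg} and Proposition \ref{prop:pairing}, $\Sigma$ and $\Omega$ are now inverse bijections between the classes of modular extensions of $\CA$ and of $E_1$-modular extensions of $\Sigma\CA$. So (2) follows from (1) applied to $(\Sigma\CA,\Sigma\CE)$.
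\end{proof}

\begin{rem}
The reduction from $m=2$ to $m=0$ by delooping is the strategy of \cite{KZ24}. The fact that a nondegenerate fusion category is the delooping of its looping is due to \cite{JF22}. The proof of (0) in \cite{KZ24} constructs two correspondences from relative tensor products over $\FZ_0(\CE)$, and uses the $E_0$-center functor to show that they are inverse. Ours is a categorified Skolem--Noether theorem followed by coinduction. A related description of the group of $E_0$-modular extensions of $\CE^\op$ is sketched in \cite[Remark 4.44]{KZ24}. Functor categories into an invertible separable category are also central to \cite{LYW23}.
\end{rem}

\end{document}
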